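\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\lc}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\str}{\op{str}}
\newcommand{\tr}{\op{tr}}
\newcommand{\gr}{\op{gr}}
\newcommand{\Symp}{\op{Symp}}

\begin{document}
\title{Topological Invariance of Torsion\\ in Floer--Novikov Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.-J. Lee associated to a symplectomorphism the product $I_F=\tau_F\zeta_F$ of the Reidemeister torsion of its Floer--Novikov complex and a zeta function counting pseudo-holomorphic tori. She showed that on a closed monotone manifold $M$ it is unchanged by smooth symplectic isotopies.

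We prove that $I_F$ is unchanged by isotopies through symplectic \emph{homeomorphisms}. In fact there is an $\varepsilon>0$, depending only on $M$, such that symplectomorphisms at $C^0$-distance less than $\varepsilon$ have the same invariant. The same holds for a finer invariant: the simple homotopy type of the Floer--Novikov complex over the noncommutative Novikov ring, together with its zeta-corrected torsion in every finite-dimensional representation in characteristic zero. No acyclicity is assumed.

The proof does not use bifurcation analysis. It combines the Floer theory of nearby Lagrangians with a trace formula, which expresses the torsion of a Floer-theoretic equivalence as a ratio of zeta functions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the invariance properties of the torsion $I_F$ constructed by Lee in \cite{L1,L2}. For monotone manifolds we strengthen her main theorem in two ways: the deformations of the symplectomorphism need only be continuous, and the torsion need not be abelian.

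\subsection{Background and Motivations}

\paragraph{Torsion in Floer theory.}
With Novikov coefficients the Floer homology of a symplectomorphism is often zero, and one then turns to torsion. Fukaya \cite{Fu1} proposed the study of the Whitehead torsion of Floer complexes. For a closed 1-form on a finite-dimensional manifold, Hutchings and Lee \cite{HL,Hu} showed that the torsion of the Novikov complex becomes an invariant after multiplication by the zeta function of the gradient flow. Lee carried this over to symplectomorphisms. Part (a) of her main theorem \cite[Theorem 2.3.3]{L1} concerns Hamiltonian isotopies of $w^+$-monotone manifolds. Part (b) concerns monotone manifolds, and says that there $I_F$ is invariant under all smooth symplectic isotopies.

Lee's torsion is abelian, and is set equal to zero unless the complex is acyclic. Simple homotopy types of Floer complexes have been treated when the action functional is single-valued, so that there is no zeta function. See Sullivan \cite{Su}, Abouzaid--Kragh \cite{AK} and Kim \cite{Ki} for Lagrangians, and P\"oder Balkest\aa hl \cite{P} for Hamiltonians on aspherical manifolds.

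\paragraph{Topological invariance.}
Classical Whitehead torsion is defined from a cell structure, but by Chapman's theorem \cite{Ch} it is a topological invariant. The question has a symplectic counterpart. Let $\overline{\Symp}(M)$ be the group of \emph{symplectic homeomorphisms}, that is, the $C^0$-closure of $\Symp(M)$ in the homeomorphism group. Is $I_F$ constant along paths in $\overline{\Symp}(M)$?

We know of no way to reduce this to Lee's theorem. Whether $C^0$-close symplectomorphisms must be symplectically isotopic is an old problem (cf.\ \cite{Mc,J}), and a counterexample to its Lagrangian analogue, the nearby Lagrangian conjecture, has been announced \cite{OAI}. The closest earlier results concern homology. Buhovsky--Humili\`ere--Seyfaddini \cite{BHS} proved $C^0$-continuity of the spectral norm of Hamiltonian diffeomorphisms of aspherical manifolds. Jannaud \cite{J} used barcodes of exact Lagrangians to separate components of $\overline{\Symp}$ for Liouville domains.

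We answer the question affirmatively for every closed monotone manifold, every mapping class, every component of the twisted loop space, and every flux.

\subsection{The Method}

If $f_1$ is $C^0$-close to $f_0$, the graph of $f_1f_0^{-1}$ lies in a Weinstein neighborhood of the diagonal. It can be made exact and then shrunk towards the diagonal. It then ceases to be a graph, so we work with Lagrangian Floer theory in $M\times M$. By theorems of Abouzaid \cite{Ab1} and Kragh \cite{Kr}, in $T^*M$ the result is Floer-theoretically isomorphic to the diagonal twisted by a local system with holonomy $\pm1$. Three things have to be proved.

\begin{enumerate}
\item The isomorphism extends to $M\times M$ and induces a \emph{simple} equivalence of Floer--Novikov complexes (\S5). The extension uses a filtration like that of Oh \cite{Oh2}. The idea of proving simplicity by isolating the curves of small energy is taken from \cite{AK}.
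\item The local system is trivial (\S6). Usually it is removed by changing the spin structure (see e.g.\ \cite{AI}). We cannot do so, because the signs in $I_F$ prescribe the spin structure. We compute the holonomy as a framed bordism class.
\item The torsion of the equivalence is the ratio of the two zeta functions (\S7). A formula of this kind was suggested for continuation maps by Hutchings \cite{Hu}. We prove its logarithmic derivative by counting annuli with a point constraint. The argument is a Floer-theoretic relative of the one-parameter traces of Geoghegan--Nicas \cite{GN}, and of the Cardy relation as used in \cite{Ab2}. It needs no path of Floer systems between the two complexes, and in our situation none is available.
\end{enumerate}

Section 2 states the results, \S3 sets up the Lagrangian theory, and \S4 derives the results from three propositions that are proved in \S\S5--7.

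\subsection{Notation and Conventions}

\begin{itemize}
\item $(M,\omega)$ is closed and connected, of dimension $m\geq2$, and \emph{monotone}: $\omega=\alpha c_1$ on $\pi_2(M)$ for some $\alpha\geq0$. Thus the symplectically aspherical case is included. We fix a Riemannian metric and put $d(f_0,f_1)=\sup_xd(f_0x,f_1x)$.
\item $J$ is \emph{tame} if $\omega(v,Jv)>0$ for $v\neq0$. The opposite sign is used in \cite{L1}.
\item Complexes are $\Z/2$-graded, and $\str$, $\op{sdet}$ are the supertrace and superdeterminant. Modules over a fundamental group are regarded as local systems: a flow line acts by parallel transport, and a closed orbit by its holonomy.
\item We use the standard transversality, compactness and gluing theorems of monotone Lagrangian Floer theory \cite{Oh1,Se}, and the standard orientation theory \cite{FOOO,Se,WW}. All necks are glued at nondegenerate ends, and all auxiliary data are in general position.
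\end{itemize}

\section{Statements of Main Results.}

\subsection{The Floer-Theoretic Data.}

Let $f\in\Symp(M)$, let $\lc$ be a component of the space of paths with $\gamma(t+1)=f(\gamma(t))$, and let $\Pi=\pi_1(\lc)$. Let $(J,X)$ be a \emph{regular pair} in the sense of \cite[\S3.3]{L1}. Here $J_t$ is a family of compatible almost complex structures and $X_t$ a family of symplectic vector fields, both $f$-periodic, and the flow lines in $\lc$ are the solutions of
\[
\p_su+J_t(\p_tu-X_t)=0 .
\]
For a regular pair the critical points are nondegenerate and avoid spheres of Chern number one, and the connecting flow lines of index $\leq2$ and closed orbits of index $\leq0$ are cut out transversely. Regular pairs exist for every flux.

A loop in $\lc$ sweeps out a torus in the mapping torus $T_f$. Write $\mathfrak H$ for the image of $\Pi\to H_2(T_f;\Z)$. Two homomorphisms factor through $\mathfrak H$: the index $\psi=2c_1:\Pi\to2\Z$, and the energy $E:\Pi\to\R$, which is $-\langle\mathcal Y_X\rangle$ in \cite{L1}. As the flux of $X$ varies, $E$ ranges over a coset $\mathcal E(f)$ of the image of $H^1(M;\R)\to\op{Hom}(\Pi,\R)$. Put
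\[
G=\ker\psi\subset\Pi,\qquad a=E-\tfrac{\alpha}{2}\psi .
\]
Then $a=E$ on $G$. By monotonicity $a$ vanishes on the image of $\pi_2(M)$, which is the kernel of the evaluation map $\Pi\to\pi_1(M)$.

\subsection{Torsions and Zeta Functions.}

Let $\Lambda_E$ be the ring of formal sums $\sum n_gg$, with $n_g\in\Z$ and $g\in\Pi$, such that $\psi$ is bounded on the support and only finitely many terms lie below any given energy. It depends only on $E|_G$ up to a positive factor, and equals $\Z[\Pi]$ if $E|_G=0$. The Floer complex $CF(f;J,X)$ is a free $\Lambda_E$-module, based by lifts of the critical points. Its differential is homogeneous for the relative $\Z$-grading of the lifts.

The torsion of a contractible based complex is
\[
\tau(C)=[\p+\eta:C_{\rm even}\to C_{\rm odd}]\in K_1(\Lambda_E)/\pm1,
\]
where $\eta$ is any contraction with $\eta^2=0$. The torsion $\tau(\Phi)$ of a chain homotopy equivalence is that of its cone. It is homotopy invariant and multiplicative under composition. (The usual proofs \cite{Mi} use only the splitting of short exact sequences of contractible complexes, and apply to $\Z/2$-graded ones.)

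A \emph{special unit} is an element $\pm g(1+\nu)$, where $g\in\Pi$ and $\nu$ is supported on elements of $G$ of positive energy. Following Latour \cite{La}, we call $\Phi$ \emph{simple} if $\tau(\Phi)$ is represented by a special unit. If $E|_G=0$, this means that $\tau(\Phi)$ vanishes in the ordinary Whitehead group $\op{Wh}(\Pi)$.

Let $\rho$ be a finite-dimensional representation of $\Pi$ over a field $k$ of characteristic zero. Let $\KK$ be the field of series $\sum c_iq^{r_i}$ with $c_i\in k$ and real $r_i\to\infty$, and let $\KK^+$ consist of the series with all $r_i>0$. The representation $\rho_q(g)=\rho(g)q^{a(g)}$ extends to $\Lambda_E$. Define
\[
\zeta_\rho(f;J,X)=\exp\sum_u\frac{\op{sign}(u)}{\op{mult}(u)}\,\tr\rho_q([u])\ \in 1+\KK^+ ,
\]
where $u$ runs over the closed orbits of index zero, modulo translation. The signs are recalled in \S3.2.

Lee's invariant is the abelian case. Put $\Gamma=\ker(\psi|_{\mathfrak H})$ and choose a projection $\mathfrak H\to\Gamma$. The composite $\varpi:\Pi\to\Gamma$ maps $\Lambda_E$ to the commutative Novikov ring $\op{Nov}(\Gamma,E;\Q)$, whose total ring of fractions is a finite sum of fields. In each of these fields, $\tau_F$ is the torsion of the Floer complex if it is acyclic there, and is $0$ otherwise. The series $\zeta_F$ is given by the formula above with $\varpi([u])$ in place of $\tr\rho_q([u])$. Finally $I_F=\tau_F\zeta_F$, modulo $\pm\Gamma$.

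\subsection{The Main Results.}

Fix a Weinstein neighborhood $U_0$ of the diagonal $\Delta$ in $(M\times M,\omega\oplus-\omega)$. Choose $\varepsilon>0$, smaller than the convexity radius of $M$, such that $d(x,y)<\varepsilon$ implies $(x,y)\in U_0$.

Call two symplectomorphisms \emph{$C^0$-related} if they are joined by a finite chain of symplectomorphisms in which consecutive members have distance less than $\varepsilon$. This holds whenever they lie in one connected component of $\overline{\Symp}(M)$, in particular when they are isotopic through symplectic homeomorphisms. Short geodesics turn a chain into a homotopy. We use it to identify the components $\lc$, and the groups $\Pi$ and $\mathfrak H$, of the two maps.

\begin{theorem}\label{thm:A}
Let $M$ be monotone and let $f_0,f_1$ be $C^0$-related.

{\rm(a)} They have the same index homomorphism $\psi$, and $\mathcal E(f_0)=\mathcal E(f_1)$.

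{\rm(b)} Let $(J_i,X_i)$ be a regular pair for $f_i$, with energy $E_i$. Suppose that $E_0=\kappa E_1$ on $G$ for some $\kappa\geq0$. Then
\[
I_F(f_0;J_0,X_0)=I_F(f_1;J_1,X_1).
\]
If $\kappa=0$, the left side is first mapped to the ring of fractions containing the right side.
\end{theorem}

For $f_0=f_1$ this is the monotone case of Lee's invariance theorem \cite[Theorem 4.1.1]{L1}, which we do not use. Part (b) is the abelianization of the following statement.

\begin{theorem}\label{thm:B}
In the situation of Theorem \ref{thm:A}{\rm(b)}, work over $\Lambda=\Lambda_{E_1}\supset\Lambda_{E_0}$, and define $a$ and special units by means of $E_1$. There is a simple chain homotopy equivalence
\[
\Phi:CF(f_0;J_0,X_0)\to CF(f_1;J_1,X_1),\qquad\tau(\Phi)=[\pm g(1+\nu)],
\]
such that for every representation $\rho$,
\begin{equation}\label{eq:main}
\det\rho_q(1+\nu)=\frac{\zeta_\rho(f_0;J_0,X_0)}{\zeta_\rho(f_1;J_1,X_1)}.
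\end{equation}
\end{theorem}

\begin{corollary}\label{cor:C}
{\rm(a)} The simple homotopy type of the Floer--Novikov complex and the invariant $I_F$, as functions of $\lc$ and $E\in\mathcal E(f)$, extend to locally constant invariants of $f\in\overline{\Symp}(M)$.

{\rm(b)} If some element of $\mathcal E(f_0)$ vanishes on $G$, then a single element of $Q(\Z[\Gamma])/\pm\Gamma$ has image $I_F(f;J,X)$ for every $f$ that is $C^0$-related to $f_0$ and every regular pair. For $f_0=\op{id}$ and the component of contractible loops, it is the image of the Reidemeister torsion of $M$.

{\rm(c)} Suppose that for no regular pair is $CF(f_0;J,X)$ simply equivalent to the zero complex. Then every symplectic homeomorphism in the connected component of $f_0$ in $\overline{\Symp}(M)$ has a fixed point.
\end{corollary}

\begin{remarks}
(1) The rationality statement in \cite[Theorem 2.3.3(b)]{L1} is also obtained from a flux with $E|_G=0$. Such a flux exists if $[\omega]$ is a multiple of $c_1$ in $H^2(M;\R)$. We keep its existence as a hypothesis in Corollary \ref{cor:C}(b), because monotonicity on $\pi_2$ does not imply it. In the Kodaira--Thurston manifold, for instance, a symplectic torus is swept out by loops whose base points trace a null-homologous curve, so no flux changes its energy. The two theorems do not need this hypothesis.

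(2) One would like to have these results on all closed symplectic manifolds. We do not prove this, and we claim nothing in the non-monotone range of \cite[Theorem 2.3.3(a)]{L1}. Apart from the control of bubbling, monotonicity is essential in Lemma \ref{lem:lift}, and in excluding closed orbits of small period.
\end{remarks}

\section{Floer Theory of Graphs.}

\subsection{Branes.}

Let $W=(M\times M,\omega\oplus-\omega)$. We write $\omega$ for its form too, and put $V=pr_1^*TM$. The tangent bundle of the graph $\gr(h)$ of a symplectomorphism is identified with $V$ by $d\,pr_1$. A \emph{brane} is a Lagrangian $L\subset W$ together with a Lagrangian isotopy from a graph. The isotopy determines a homotopy class of isomorphisms $TL\cong V|_L$. This gives an orientation of $L$ and a spin structure on $TL\oplus V|_L$, which we use to orient moduli spaces.

The map $pr_1|_L$ is a homotopy equivalence. Hence $\pi_1(L)\to\pi_1(W)$ is injective and $\pi_2(W,L)\cong\pi_2(M)$. Also $H^1(W)\to H^1(L)$ is onto, so Lagrangian isotopies of branes extend to symplectic isotopies of $W$.

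For the structure $J\oplus-h_*J$, a holomorphic disc on $\gr(h)$ is a $J$-sphere cut along a circle, and its Maslov index is $\mu=2c_1$. Thus $\omega=\frac\alpha2\mu$ on $\pi_2(W,L)$, and every bubble has Maslov index at least $2$. For generic $J$ the spheres with $c_1=1$ fill a set of codimension two. So the number of Maslov index $2$ discs through a generic point of a graph is zero in each homotopy class. These numbers are independent of the tame structure and invariant under symplectomorphisms, and therefore vanish for all branes. It follows that Floer complexes of branes are defined, with coefficients recording homotopy classes \cite{Oh1}.

We shall fix a brane $K$ and vary a brane $L$. In each case a component of the space $\mathcal P(L,K)$ of paths from $L$ to $K$ will be identified up to homotopy with the space $\lc$ of Theorem \ref{thm:B}. The identifications come from Lemma \ref{lem:fold}, from Lagrangian isotopies, and from inclusions into Weinstein neighborhoods. Unless stated otherwise, only intersection points in this component are considered.

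The area of annuli defines $E_L:\Pi\to\R$. A \emph{Floer pair} $(L,J)$ consists of a brane $L$ transverse to $K$, such that $E_L|_G$ is a nonnegative multiple of $E_1|_G$, and a regular path $J$ of tame structures. It has a based Floer complex $C(L,J)$ over $\Lambda$.

\subsection{Signs and Zeta Functions.}

An annulus may be obtained by gluing together the two ends of a strip, both asymptotic to a generator $x$. Orientations are compatible with this gluing up to the Koszul sign $(-1)^{|x|}$ and a constant depending only on $m$. We normalize the constant to be $1$, so that self-gluing produces supertraces. Tori are treated in the same way; the constant torus at $x$ then has sign $(-1)^{|x|}$, the fixed point index.

The space of closed orbits $(T,u)$ of index zero is oriented as a parameterized moduli space over the axis of periods $T$. An orbit has sign $+1$ if translation $u(\cdot+s,\cdot)$ is the positive direction. In finite dimensions this rule gives the Lefschetz sign of the return map; it is the grading-compatible convention of \cite{L1,L2}.

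For a Floer pair we define a zeta function without asking that the closed orbits be regular, by a version of the Fuller index \cite{Ful}. Fix a conjugacy class $g$ of $\Pi$ contained in $G$, with $a(g)\neq0$. Consider the holomorphic annuli $\R/T\Z\times[0,1]\to W$ in this class. Their periods $T$ lie in a compact subset of $(0,\infty)$:
\begin{itemize}
\item As $T\to\infty$ they would converge to a nonempty configuration of nonconstant strips and bubbles with total index $0$, which is impossible.
\item Some circle $t=\text{const}$ has length $O(\sqrt{T E_L(g)})$. For small $T$ it is contractible in $W$, and this forces $a(g)=0$.
\end{itemize}
After a small generic perturbation of $J$, depending on $T$ and on the point of the domain, the annuli form a closed oriented 1-manifold $\mathcal M_g$. It maps to $\lc$ by $u\mapsto u(0,\cdot)$. Put
\[
i_g=\frac{\langle a,[\mathcal M_g]\rangle}{a(g)},\qquad
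\zeta_\rho(L,J)=\exp\sum_gi_g\tr\rho_q(g).
\]
By positivity of area and Gromov compactness, the sum lies in $\KK^+$. We shall see in \S7.2 that it does not depend on the perturbation.

\subsection{Folding.}

\begin{lemma}\label{lem:fold}
Let $f=h_0h_1^{-1}$, and let $(J,0)$ be a regular pair for $f$. Its based Floer complex and its zeta functions are those of the branes $L=\gr(h_0)$, $K=\gr(h_1)$, for a split almost complex structure. This holds up to the automorphism $g\mapsto\epsilon^{\psi(g)/2}g$ of the coefficient ring, where $\epsilon=\pm1$ depends only on $m$.
\end{lemma}

\begin{proof}
Send a twisted loop $\gamma$ to the path
\[
t\mapsto\Big(h_0^{-1}\gamma\big(\tfrac{1+t}2\big),\ \gamma\big(\tfrac{1-t}2\big)\Big)
\]
from $L$ to $K$. After rescaling $s$, this identifies cylinders with strips and tori with annuli, together with their energies and linearized operators. We normalize the parity of intersection points to agree with the fixed point index.

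Both orientation conventions depend only on the linear data, and both are compatible with gluing. Once the bundle over the cylinder is trivialized, the operators with given asymptotics form a contractible space. So the two conventions agree after the signs of the generators are adjusted. A change of trivialization alters this comparison by a character of $\pi_1U(m/2)=\Z$, which is $\epsilon^{c_1}$. By the normalization in \S3.2, the signs of tori with $c_1=0$ agree as well.

Since the pair is regular, no perturbation is needed to define $\mathcal M_g$. A closed orbit $u$ contributes one circle, on which $a$ takes the value $\op{sign}(u)\,a(g)/\op{mult}(u)$.
\end{proof}

The automorphism in the lemma fixes $G$ and preserves special units. It therefore has no effect on Theorem \ref{thm:B}, and we ignore it from now on.

\section{Main Theorems from Three Comparison Results.}

\subsection{The Three Results.}

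We use two kinds of maps between Floer complexes. \emph{Continuation maps} count strips whose boundary condition moves by a Hamiltonian isotopy. \emph{Product maps} count triangles with one corner at an invertible cocycle, and are constructed in \S5.3.

\begin{proposition}\label{prop:ham}
Two Floer pairs whose branes are Hamiltonian isotopic are joined by a finite chain of simple continuation maps.
\end{proposition}

\begin{proposition}\label{prop:near}
Suppose that $\Delta$ is the brane of a Floer pair, and that $\gr(h)\subset U_0$. Then $\gr(h)$ is Lagrangian isotopic in $U_0$ to an exact brane $L$ for which there are Floer pairs $(\Delta,J)$, $(L,J')$ and a simple product map $C(\Delta,J)\to C(L,J')$.
\end{proposition}

Enlarge $k$ so that it contains $\R$, and let $\nabla=q\,\frac{d}{dq}$.

\begin{proposition}[Trace formula]\label{prop:trace}
If $\Phi:C(L_0,J_0)\to C(L_1,J_1)$ is a continuation map or a product map, then
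\[
\nabla\log\Big(\det\rho_q(\tau(\Phi))\cdot\frac{\zeta_\rho(L_1,J_1)}{\zeta_\rho(L_0,J_0)}\Big)\in k .
\]
\end{proposition}

\subsection{Proofs of the Main Results, Assuming These.}

Call two Floer pairs \emph{equivalent} if there is a simple equivalence between their complexes that satisfies \eqref{eq:main} for all $\rho$. This is an equivalence relation.

A simple continuation or product map satisfies \eqref{eq:main}. Indeed, the series
\[
w=\det\rho_q(1+\nu)\,\zeta_\rho(L_1,J_1)/\zeta_\rho(L_0,J_0)
\]
lies in $1+\KK^+$. By Proposition \ref{prop:trace}, $\nabla\log w\in k\cap\KK^+=0$, and so $w=1$. Thus Propositions \ref{prop:ham} and \ref{prop:near} produce equivalent pairs.

\begin{lemma}\label{lem:flux}
Two Floer pairs whose branes are Lagrangian isotopic are equivalent.
\end{lemma}

\begin{proof}
Let $L^\lambda$, $0\leq\lambda\leq1$, be the isotopy, and let $\theta_\lambda\in H^1(M;\R)$ be its flux up to time $\lambda$. Choose closed forms on $W$ representing the classes $pr_1^*\theta$, linearly in $\theta$. Move $L^\lambda$ by the time-one symplectic flow of the form belonging to $\lambda\theta_1-\theta_\lambda$. This changes the isotopy by a homotopy with fixed ends, and makes the flux linear in $\lambda$. Then $E_{L^\lambda}$ is affine in $\lambda$, so on $G$ it is a nonnegative multiple of $E_1$ throughout.

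By Proposition \ref{prop:ham}, the Floer pairs whose branes are small Hamiltonian perturbations of $L^\lambda$ lie in one equivalence class. We show that this class is locally constant in $\lambda$, using Fukaya's trick \cite{Fu2}.

Let $(\chi(L^{\lambda_0}),J)$ be such a pair, with $\chi$ Hamiltonian and $\chi(L^{\lambda_0})$ everywhere transverse to $K$. For $\lambda$ near $\lambda_0$ there is a diffeomorphism $\varphi$ of $W$, $C^\infty$-close to the identity, that preserves $K$ and carries $\chi(L^{\lambda_0})$ to $\chi(L^\lambda)$. The structure $\varphi_*J$ is still tame, and so are the images of the small perturbations of $J$ used in \S3.2. Composition with $\varphi$ identifies all the oriented moduli spaces. Hence $(\chi(L^\lambda),\varphi_*J)$ has the same based complex and the same zeta functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(a)} and Theorem \ref{thm:B}]
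Suppose first that $d(f_0,f_1)<\varepsilon$, and put $h=f_1f_0^{-1}$. Then $\gr(h)\subset U_0$. The flow of $X_i$ converts the data $(f_i;J_i,X_i)$ into equivalent data $(\hat f_i;\hat J_i,0)$, where $\hat f_i=\phi_if_i$ and $\phi_i$ is the end of a symplectic isotopy \cite[\S3.1]{L1}. Put
\[
K=\gr(\hat f_0^{-1}),\qquad L_0=\Delta,\qquad L_1=\gr(\hat f_1\hat f_0^{-1})=\gr(\phi_1h\phi_0^{-1}).
\]
By Lemma \ref{lem:fold}, the theory of $f_i$ is that of $(L_i,K)$.

The brane $L_1$ is Lagrangian isotopic to $\gr(h)$, and hence to the exact brane $L\subset U_0$ of Proposition \ref{prop:near}. The spaces $\mathcal P(L,K)$ and $\mathcal P(\Delta,K)$ are both homotopy equivalent to $\mathcal P(U_0,K)$. The resulting identification is the one given by short geodesics, since the graphs of that homotopy stay in $U_0$.

As $L$ is exact, $E_L=E_\Delta$. Its Maslov class in $U_0$ vanishes (Theorem \ref{thm:AK}), so it also has the same $\psi$ as $\Delta$. A Lagrangian isotopy preserves $\psi$ and changes the energy by a class from $H^1(M;\R)$. This proves Theorem \ref{thm:A}(a), for which no relation between $E_0$ and $E_1$ is needed. Theorem \ref{thm:B} follows from Proposition \ref{prop:near} and Lemma \ref{lem:flux}.

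For a longer chain, use (a) to choose at each intermediate symplectomorphism a regular pair with energy $E_1$, and compose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(b)}]
Apply \eqref{eq:main} with $k$ a field summand of $Q(\Q[\Gamma])$ and $\rho=\varpi$. The maps $A\mapsto Aq^{E_1(A)}$ to the corresponding fields $\KK$ are jointly injective on $\op{Nov}(\Gamma,E_1;\Q)$. Hence $\varpi(1+\nu)=\zeta_F(f_0)/\zeta_F(f_1)$.

Since $\Phi$ is a homotopy equivalence, the two complexes are acyclic over the same fields, and $\tau_F(f_1)=\pm\varpi(g(1+\nu))\,\tau_F(f_0)$. The two equalities together give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For (a), take the invariants of any symplectomorphism within $\varepsilon/2$ of $f$. Any two choices are within $\varepsilon$ of each other.

For (b), use $\kappa=0$. When $E_0|_G=0$ the complex is defined over the group ring and there are no closed orbits of index zero. The value for the identity is computed in \cite[\S4.2]{L1} from a small Morse function.

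For (c), a homeomorphism in $\overline{\Symp}(M)$ without fixed points is approximated by symplectomorphisms without fixed points. For small $X$ their Floer complexes are zero. Now apply Theorem \ref{thm:A}(a) and Theorem \ref{thm:B}.
\end{proof}

\section{Simple Equivalences Near a Brane.}

\subsection{Curves of Small Energy.}

Let $Q$ be a brane meeting $K$ in finitely many points, not necessarily transversely, with $E_Q|_G$ a nonnegative multiple of $E_1|_G$. Let $U$ be a Weinstein neighborhood of $Q$. About the intersection points $p$ choose disjoint open discs $D_p\subset K\cap U$ with $\overline D_p\cap Q=\{p\}$. Choose a smaller tubular neighborhood $U'$ whose closure misses $\p U$ and all the $\p D_p$.

We consider curves with boundary on $K$ and on exact, possibly moving, branes in $U'$. Hamiltonian terms are supported in $U'$, and the almost complex structures stay $C^0$-close to a fixed compact family of tame ones. Call such data \emph{$\delta$-small} if $\delta$ bounds the distance of the branes from $Q$, the primitives of the Liouville form on them, and the contributions of the Hamiltonian terms and the moving boundary to the energy identity.

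For small $\delta$ each generator lies in some $D_p$. We join it to $p$ inside $D_p$, so that lifts of the points $p$ determine bases of all the complexes. A strip, possibly with punctures on the side $t=0$, then defines a homotopy class $\beta$ of paths in $\mathcal P(U,K)\simeq\mathcal P(Q,K)$ between two of the points $p$. A punctured disc with no boundary on $K$ defines a class $\beta\in\pi_2(W,U)\cong\pi_2(W,Q)$. By Stokes' theorem, the energy of the curve is $\omega(\beta)+o(1)$ as $\delta\to0$.

Call a curve \emph{local} if it lies in $U$ and its boundary on $K$, if there is any, lies in a single $D_p$.

\begin{lemma}\label{lem:gap}
For small $\delta$, every curve is either local, in which case $\beta$ is trivial, or has $\omega(\beta)>0$.
\end{lemma}

\begin{proof}
The space of paths in $U$ ending in $D_p$ is contractible, so local curves have trivial class. Any other curve meets the compact set $\p U\cup\bigcup\p D_p$. Take a ball about such a point, of a fixed radius less than the distance to $U'$. In this ball the curve is unperturbed and has boundary only on $K$, and it leaves the ball. The monotonicity lemma \cite{Si} bounds its energy below by some $\hbar>0$ independent of $\delta$. (That lemma uses only the isoperimetric inequality and uniform taming, so $J$ may depend on the domain.) Hence $\omega(\beta)\geq\hbar-o(1)$.
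\end{proof}

Every operation therefore splits as $P=P^0+P^+$. Here $P^0$ counts local curves and is an integer matrix with one block for each $p$, while $P^+$ involves only classes of positive area. The passage from $P$ to $P^0$ respects composition.

\begin{lemma}\label{lem:alg}
Let $\Phi=\Phi^0+\Phi^+$ be a homogeneous chain map between two such complexes. If $\Phi^0$ is a quasi-isomorphism for the differentials $\p^0$, then $\Phi$ is a simple homotopy equivalence.
\end{lemma}

\begin{proof}
Let $d=d^0+d^+$ be the differential of the cone. Each block of $d^0$ is a finite acyclic $\Z$-graded complex of free abelian groups, so $d^0$ has a homogeneous block-diagonal integer contraction $\eta$. Put
\[
\Upsilon=d\eta+\eta d^0=1+d^+\eta .
\]
Then $d\Upsilon=d\eta d^0=\Upsilon d^0$.

The matrix $\Upsilon-1$ is homogeneous of degree zero and involves only classes of positive area. In particular the diagonal entries of $\Upsilon$ are special units of the form $1+\nu$. Clearing a row and a column by means of one of them leaves a matrix of the same form. So the even and odd parts of $\Upsilon$ are invertible, and their classes in $K_1(\Lambda)$ are represented by special units. Since $d^0$ has torsion $\pm1$, the lemma follows.
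\end{proof}

\subsection{Proof of Proposition \ref{prop:ham}.}

We argue as in \cite[\S3]{AK}. After a generic perturbation, the Hamiltonian isotopy $L^\lambda$ meets $K$ in finitely many points for all $\lambda$, and transversely for all but finitely many $\lambda$.

Fix $\lambda_0$ and take $Q=L^{\lambda_0}$. Consider two transverse members near $\lambda_0$, with regular structures near a fixed one. The continuation maps in both directions, and the homotopies from their composites to the identity, are defined by $\delta$-small data. Taking local parts shows that $\Phi^0$ is a homotopy equivalence, so $\Phi$ is simple by Lemma \ref{lem:alg}.

The same argument, with $L=Q$ fixed and transverse, handles an arbitrary change of $J$. Compactness of the interval finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:near}.}

We use the following theorem. The vanishing of the Maslov class is proved in \cite{Kr}, and the rest is \cite[Lemma C.1]{Ab1}. Write $\pi:T^*M\to M$ for the projection.

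\begin{theorem}[Abouzaid, Kragh]\label{thm:AK}
Let $M$ be a closed connected oriented manifold, and let $L\subset T^*M$ be a closed connected exact Lagrangian with a spin structure on $TL\oplus\pi^*TM$. The Maslov class of $L$ vanishes. With a suitable grading, $L$ is isomorphic in the Fukaya category over $\Z$ to the zero section equipped with a local system $\ell$ of rank one.
\end{theorem}

Take $Q=\Delta\cong M$. As $K$ is transverse to $\Delta$, we may choose a Weinstein neighborhood $U\subset U_0$ in which the discs $D_p$ are cotangent fibers.

Shrink $\gr(h)$ by fiberwise scaling in $U_0$, and then translate it by a small closed 1-form. This gives an exact brane $L$ in $U$. After a small Hamiltonian perturbation, $L$ is transverse to $\Delta$ and to the $D_p$, and misses the points $p$. Further scaling in $U$ preserves these properties and makes $L$ $\delta$-small, for any given $\delta$.

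The retractions $pr_1$ and $\pi$ of $U$ onto $\Delta$ are homotopic, so $V|_U\cong\pi^*TM$. The isotopy from $\gr(h)$ provides a diffeomorphism $L\to M$ and a homotopy from it to $\pi|_L$, and these induce the spin structure of the brane. By Proposition \ref{prop:sign} below, $\ell$ is trivial. So in $T^*M$ there are mutually inverse Floer classes $e^0,\bar e^0$ of degree zero between $L_0=\Delta$ and $L_1=L$. The grading of $L$ is compatible with its orientation, as $\pi|_L$ has degree one.

We now extend these classes to $W$. The groups $\pi_2(W,U,x)\cong\pi_2(M)$ form a local system on $U$. For $i,j\in\{0,1\}$ let $A_{ij}$ be the free abelian group on the pairs $(x,\beta)$, where
\begin{itemize}
\item $x$ is a Floer generator for $L_i,L_j$, a small Hamiltonian being used if $i=j$;
\item $\beta\in\pi_2(W,U,x)$ is either zero or of positive area.
\end{itemize}
Give $(x,\beta)$ the cohomological degree $\deg x+\mu(\beta)$.

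The boundary of a disc in $(W,U)$ is contractible in $U$. So a punctured disc transports the classes $\beta$ from its inputs to its output unambiguously, and we add its own class to them. By Lemma \ref{lem:gap} and \S3.1, this defines a differential, products and units on the $A_{ij}$, with the usual relations on cohomology. The sums are finite because the index determines the area.

\begin{lemma}\label{lem:lift}
The classes $e^0,\bar e^0$ lift to mutually inverse classes in $H^0(A_{01})$ and $H^0(A_{10})$.
\end{lemma}

\begin{proof}
Let $A^+_{ij}$ be the subcomplex spanned by the pairs with $\beta\neq0$. These have $\mu(\beta)\geq2$. The quotient $A_{ij}/A_{ij}^+$ counts local curves. It is the Floer complex in $T^*M$, since the proof of Lemma \ref{lem:gap} also confines the curves in $T^*M$ to $U$.

Filter $A^+_{ij}$ by $\mu(\beta)$. The filtration is finite in each degree. The graded piece with a given value of $\mu$ is the Floer complex in $T^*M$, twisted by a local system $\mathcal F$ on $T^*M$ and shifted up by $\mu$. Multiplication by $e^0$ and $\bar e^0$ gives homotopy equivalences of such twisted complexes, so the cohomology of this piece is $H^{*-\mu}(M;\mathcal F)$.

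Therefore $A_{ij}^+$ has no cohomology in degrees below $2$, and $H^0(A_{ij})\to H^0(A_{ij}/A^+_{ij})$ is an isomorphism. These isomorphisms respect products and units.
\end{proof}

Choose cocycles $e,\bar e$ representing the lifts. An element $(x,\beta)$ of $A_{ij}$ acts $C(L_i)\to C(L_j)$ by counting strips with a puncture on the side $t=0$ asymptotic to $x$, the class $\beta$ being added to the class of the strip. The action $\Phi$ of $e$ is the \emph{product map}. The action of $\bar e$ is a homotopy inverse.

The part $\Phi^0$ is the direct sum over $p$ of the maps $CF(\Delta,T_p^*M)\to CF(L,T^*_pM)$ induced by $e^0$. These are quasi-isomorphisms. All other terms of $\Phi$ have classes of positive area. By Lemma \ref{lem:alg}, $\Phi$ is simple. \qed

\section{The Local System of a Nearby Graph.}

A nontrivial $\ell$ would replace a torsion such as $1-g$ by $1+g$. We show that this does not happen.

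\begin{proposition}\label{prop:sign}
In Theorem \ref{thm:AK}, suppose that $\pi|_L$ is homotopic to a diffeomorphism $\phi:L\to M$, and that the spin structure comes from the resulting isomorphism $TL\cong\phi^*TM\cong\pi^*TM$. Then $\ell$ is trivial.
\end{proposition}

\begin{proof}
The stalk of $\ell$ at $x$ is $HF(L,T_x^*M)$, and parallel transport is continuation along moving fibers. It suffices to compute the holonomy $\ell(c)=\pm1$ along a generic embedded loop $c:S^1\to M$. Choose a normal framing of $c$.

The set $Z=L\cap\pi^{-1}(c)$ is a closed 1-manifold, oriented as a preimage. The projection $s:Z\to S^1$ has degree one. Its critical points, the \emph{folds}, are nondegenerate and have distinct values.

The framing and the tangent of $Z$ trivialize $TL|_Z$. The framing and the tangent of $c$ trivialize $\pi^*TM|_Z$. For a component $Z_i$, put $\varsigma_i=1$ if the spin structure is the one given by these trivializations, and $\varsigma_i=-1$ otherwise. In Steps 1--3 we show that, for any spin structure,
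\begin{equation}\label{eq:sign}
-\ell(c)=\prod_i(-\varsigma_i).
\end{equation}

\emph{Step 1: localization.}
As the homology has rank one, $\ell(c)$ is also the holonomy on the determinant line of the complex $CF(L,T^*_{c(s)}M)$. We use the determinant functor of \cite{KM}, with values in $\Z/2$-graded lines. It is compatible with direct sums and filtrations.

Divide $S^1$ into short arcs, each lying close to some point $s_0$. Group the generators at the ends of an arc according to the nearby point of $L\cap T^*_{c(s_0)}M$, and filter by the action of that point. The continuation map along the arc preserves the filtration. By Gromov compactness, curves of small energy stay near one point, so the associated graded map is a direct sum of local continuation maps.

Near a regular point of $s$ the local complex is the orientation line of one generator, and the map is parallel transport. Near a fold the local complex is zero on one side. On the other side it is therefore an isomorphism between the orientation lines of two generators, of degrees $j$ and $j+1$. Thus $\ell(c)$ is computed by carrying one odd line along each strand of $Z$, and creating or cancelling a pair of lines at each fold by means of this isomorphism.

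\emph{Step 2: the formula up to universal signs.}
These local data depend only on the germ of $L$ along $Z$. Being signs, they are constant under deformations of the germ that retain the folds.

Take coordinates $(s,y)\in S^1\times\R^{m-1}$ near $c$, with dual coordinates $(s^*,y^*)$. The symplectic maps $(y,y^*)\mapsto(y/r,ry^*)$ preserve the fibers over $c$. As $r\to0$ they deform the germ, through Lagrangian immersions, to the product of a graded immersed curve in $T^*S^1$ with the zero section $\R^{m-1}$.

Use first the spin structure given by the trivializations. The graded lines of degree $j$ transverse to the vertical form an interval, so all generators of degree $j$ have the same orientation line. Say that the \emph{type} of a fold is $(j,\uparrow)$ or $(j,\downarrow)$, according as the degree passes from $j$ to $j+1$, or back, along the oriented curve. The germs of one type all deform to the same parabola. So the isomorphism at a fold depends only on its type. Since $Z$ is closed, the types $(j,\uparrow)$ and $(j,\downarrow)$ occur equally often, say $n_j$ times each.

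Compare this with the oriented one-dimensional topological field theory that assigns an odd line to a point. Cutting $Z$ along a regular fiber of $s$ gives a cobordism from that fiber to itself. The field theory assigns to it an automorphism whose supertrace is $(-1)^{\#\pi_0Z}$, since an odd line has superdimension $-1$. The fiber has odd cardinality, so the supertrace is minus the automorphism.

Our isomorphisms at the folds differ from those of the field theory by signs depending only on the type. Changing the spin structure on $Z_i$ inserts one more sign. Hence
\[
-\ell(c)=\prod_i(-\varsigma_i)\prod_j\epsilon_j^{\,n_j},
\]
where $\epsilon_j=\pm1$ depends only on $j$ and $m$.

\emph{Step 3: all $\epsilon_j$ equal $1$.}
Apply the last formula to $Z'\times T^{m-1}\subset T^*T^m$, where $Z'\subset T^*S^1$ is an embedded curve Hamiltonian isotopic to the zero section. With the transported spin structure we have $\varsigma=1$ and $\ell(c)=1$. Thus $\prod_j\epsilon_j^{n_j}=1$.

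Take for $Z'$ a double spiral, which winds in and then out again. Its tangent turns monotonically through an arbitrary angle, in either sense, and then turns back. So $n_j=1$ for any chosen number of consecutive levels immediately above degree zero, or immediately below it, and $n_j=0$ otherwise. By induction every $\epsilon_j=1$. This proves \eqref{eq:sign}.

\emph{Step 4: bordism.}
For the spin structure in the proposition, the isomorphisms
\[
TZ\oplus\R^{m-1}\cong TL|_Z\cong\pi^*TM|_Z\cong\R^m
\]
give $Z$ a stable framing. On $Z_i$ it is the Lie group framing exactly when $\varsigma_i=1$. So the right side of \eqref{eq:sign} is $(-1)^{[Z]}$, where $[Z]\in\Omega_1^{\rm fr}=\Z/2$.

Make the homotopy from $\pi|_L$ to $\phi$ transverse to $c$. The preimage of $c$ is then a framed cobordism from $Z$ to $\phi^{-1}(c)$, which is one circle with the Lie group framing. Hence $[Z]\neq0$, and $\ell(c)=1$.
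\end{proof}

\section{The Trace Formula.}

We now prove Proposition \ref{prop:trace}. Identities in $\KK$ are proved modulo $q^R$ for each $R$. This bounds the energy of the curves involved, and the words ``large'' and ``long'' are relative to $R$.

\subsection{Preparations.}

\paragraph{A hypersurface dual to $a$.}
Consider the map $\lc\to W$, $\gamma\mapsto\gamma(\frac12)$. The homomorphism $a$ vanishes on the kernel of $\Pi\to\pi_1(W)$. Let $\hat W\to W$ be the covering belonging to the image of $\Pi$. Our map lifts to $\hat W$, and $a$ becomes a class in $H^1(\hat W;\R)$. Its periods form a finitely generated group, because $a$ factors through $\mathfrak H$. So $a$ is dual to a finite real linear combination $S$ of properly embedded cooriented hypersurfaces of $\hat W$.

The middle line $t=\frac12$ of a strip $u$ lifts to $\hat W$. Write $u\cdot S$ for its intersection number with $S$. Let $C_i$ be the complex $C(L_i,J_i)$ twisted by $\rho_q$. After multiplying basis vectors by powers of $q$, each strip is counted with the factor $q^{u\cdot S}$. This changes the logarithmic derivative of the torsion only by an element of $k$. If an operator $P$ counts strips, then $\nabla P$ counts them with the additional weight $u\cdot S$.

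\paragraph{Connections.}
Choose a homogeneous basis of $C_i$ over $\KK$ consisting of elements $x_j$, their boundaries $\p x_j$, and cycles representing a basis of homology. Do this so that $\Phi$ matches the two bases of homology. If $F_i$ is the matrix of this basis, then
\[
\det\rho_q(\tau(\Phi))=\pm\op{sdet}F_0/\op{sdet}F_1 .
\]
Put $B_i=-(\nabla F_i)F_i^{-1}$. The new basis is parallel for the connection $\nabla+B_i$, which therefore commutes with $\p$. Thus
\begin{equation}\label{eq:B}
\nabla\p=\p B_i-B_i\p,\qquad
\nabla\log\det\rho_q(\tau(\Phi))=\str B_1-\str B_0 .
\end{equation}

\paragraph{Strip data.}
A \emph{strip datum} $\sigma$ from $(L_i,J_i)$ to $(L_j,J_j)$ consists of:
\begin{itemize}
\item a complex structure on $\R\times[0,1]$, and a marked point $z$ on the middle line;
\item finitely many punctures on the side $t=0$, each carrying a degree zero cocycle of one of the complexes $A$ of \S5.3 (there are no punctures in the case of continuation maps);
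\item the boundary condition $K$ on $t=1$, and branes on $t=0$, which may move by Hamiltonian isotopy;
\item a domain-dependent tame $J$, and a Hamiltonian term supported in $t<\frac14$.
\end{itemize}
Near $s=\mp\infty$ it agrees with the translation-invariant data of the two Floer pairs.

Counting rigid strips gives a chain map $P=P(\sigma):C_i\to C_j$. Let $w(u)$ be the intersection number with $S$ of the part of the middle line that precedes $z$. Let $P_-$ count the same strips as $P$, with the additional weight $w(u)$. For a strip broken into $\sigma$ followed by $\sigma'$, this weighted count is
\begin{equation}\label{eq:comp}
P'P_-\ \text{ if $z$ lies on $\sigma$},\qquad
P'_-P+P'\,\nabla P\ \text{ if $z$ lies on $\sigma'$}.
\end{equation}

\subsection{Pinned Annuli.}

An \emph{annulus datum} $\mathfrak a$ is defined in the same way on $S^1\times[0,1]$. We count only annuli whose class $g$, including the classes $\beta$ of the inputs, lies in $G$ and has $a(g)\neq0$. They have index zero. Their energy is at most a nonnegative multiple of $a(g)$ plus a constant.

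Call a curve \emph{pinned} if the lift of $u(z)$ lies in $S$. Over a path $\mathfrak p$ of annulus data, the annuli form an oriented 1-manifold. Let $\#(\mathfrak p)\in\KK$ be the count of pinned annuli: the intersection number with $S$ of evaluation at $z$, weighted by $\tr\rho_q(g)$.

In families with at most two parameters, pinned annuli do not bubble. Indeed, a bubble lowers the index by at least two. The remaining annulus still has $a\neq0$, so it is nonconstant and regular, and hence isolated in the family. It would have to be pinned, or to meet a sphere of Chern number one at $z$. Neither happens in general position. Breaking at a puncture contributes zero, as the inputs are cocycles. So $\#$ vanishes on the boundary of any two-parameter family.

Call $\mathfrak a$ \emph{thin} if it contains a long cylinder, parallel to the boundary, on which there is no Hamiltonian term. Some circle in this cylinder has short image, which is contractible in $W$. Hence a thin datum has no annuli with $a(g)\neq0$. Any compact family of data can be made thin by inserting a neck along $t=\frac34$, and this does not affect the energy bound.

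Define $N(\mathfrak a)=\#(\mathfrak p)$, where $\mathfrak p$ is a path from a thin datum to $\mathfrak a$. Inserting necks along a whole path gives a two-parameter family. It shows that $N(\mathfrak a)$ is well defined, and that
\begin{equation}\label{eq:N}
N(\mathfrak a')-N(\mathfrak a)=\#(\mathfrak p)\quad\text{for every path $\mathfrak p$ from $\mathfrak a$ to $\mathfrak a'$}.
\end{equation}

Let $\sigma$ be a strip datum from a Floer pair to itself. Gluing its ends with a neck of length $T$ gives an annulus datum $\sigma^T$. For large $T$ it has no pinned annuli, since their limit would be a rigid strip that is also pinned. Hence
\[
N(\sigma)=\lim_{T\to\infty}N(\sigma^T)
\]
exists. For the translation-invariant datum $\mathbf 1_i$, take for $\mathfrak p$ the family of \S3.2, with $T$ running from $0$ to $\infty$. This gives
\begin{equation}\label{eq:zeta}
N(\mathbf 1_i)=\sum_ga(g)\,i_g\tr\rho_q(g)=\nabla\log\zeta_\rho(L_i,J_i).
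\end{equation}
In particular $\zeta_\rho$ is independent of the perturbation, as claimed there.

\subsection{A Trace on Strip Data.}

For $\sigma$ from $(L_i,J_i)$ to itself, define
\[
\Theta(\sigma)=N(\sigma)+\str(PB_i-P_-)\ \in\KK/k .
\]

\begin{lemma}\label{lem:theta}
The element $\Theta(\sigma)$ is unchanged by the following operations:
\begin{enumerate}
\item[\rm(i)] deforming $\sigma$;
\item[\rm(ii)] changing the input at a single puncture by a coboundary;
\item[\rm(iii)] replacing an input that is a product or a unit by the disc that defines it, glued to the puncture.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma_r$, $0\leq r\leq1$, be a path of strip data, with chain maps $P_0,P_1$ at its ends. The strips of index zero form an oriented 1-manifold. Its boundary gives the usual identity
\[
P_1-P_0-\p H-H\p=0,
\]
where $H$ counts strips of index $-1$.

On this 1-manifold the function $w$ is locally constant, except that it jumps at each pinned strip by the local intersection number with $S$. So the operator $Y$ that counts pinned strips equals the count of boundary points weighted by $w$. By \eqref{eq:comp},
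\[
Y=P_{1,-}-P_{0,-}-\p H_--H_-\p-H\,\nabla\p .
\]
The operators $\p$, $H$, $H_-$ are odd. Hence $\str(\p H_-+H_-\p)=0$, and by \eqref{eq:B},
\[
\str(H\,\nabla\p)=\str\big((H\p+\p H)B_i\big)=\str\big((P_1-P_0)B_i\big).
\]
Therefore
\begin{equation}\label{eq:Y}
\str Y=\str(P_{1,-}-P_1B_i)-\str(P_{0,-}-P_0B_i).
\end{equation}

As $T\to\infty$, pinned annuli over the path $\sigma_r^T$ converge to pinned strips with equal ends. For index reasons the limit has no other components. Conversely, each such strip glues to exactly one pinned annulus. The classes with $a(g)=0$, which we omit, contribute an element of $k$. By \eqref{eq:N} and the sign rule of \S3.2,
\[
N(\sigma_1)-N(\sigma_0)\equiv\str Y\pmod k .
\]
Together with \eqref{eq:Y}, this proves (i).

(ii) As $\Theta$ is additive in the input, it suffices to treat an input $db$, with $b$ of degree $-1$. The strips with input $b$ take the place of the 1-manifold in (i). Orient them so that their boundary gives $P-\p H-H\p=0$, where $P$ has input $db$. The computation above yields $\str Y=\str(P_--PB_i)$, where $Y$ counts pinned strips with input $b$.

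Now consider annuli with input $b$ over a path from a thin datum to $\sigma^T$. This two-dimensional space has two faces that contain pinned annuli. One consists of annuli with input $db$ over the path, and its pinned count is $N(\sigma)$. The other consists of annuli with input $b$ for the datum $\sigma^T$, and its pinned count is $\str Y$ modulo $k$. As we have oriented them, the two faces induce the same orientation on their common corner, so they occur in the boundary with opposite signs. Hence $N(\sigma)\equiv\str Y$, and $\Theta(\sigma)=0$.

(iii) By (i) we may glue with a long neck. The quantities $P$, $P_-$ and $\#(\mathfrak p)$ count points of zero-dimensional moduli spaces. By the gluing theorem they agree with the counts in which the output of the disc is used as input. The length needed for a datum to be thin, and the value of $T$ beyond which there are no pinned annuli, may be chosen uniformly in the length of this neck. The first holds because the energy bound is uniform, and the second by the compactness argument used to define $N(\sigma)$.
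\end{proof}

\subsection{Proof of Proposition \ref{prop:trace}.}

Let $\sigma$ be the strip datum defining $\Phi$. Let $\bar\sigma$ define its homotopy inverse $\Psi$; thus $\bar\sigma$ is given by the reversed isotopy, or has input $\bar e$. Form the concatenations $\bar\sigma\sigma$, acting on $C_0$, and $\sigma\bar\sigma$, acting on $C_1$. In both of them keep the marked point on $\sigma$.

We claim that
\begin{equation}\label{eq:unit}
\Theta(\bar\sigma\sigma)=\Theta(\mathbf 1_0),\qquad\Theta(\sigma\bar\sigma)=\Theta(\mathbf 1_1).
\end{equation}
For continuation maps the concatenations deform to the translation-invariant data, so Lemma \ref{lem:theta}(i) applies. For product maps, move the two punctures together. By (i) and (iii) we may replace them by one puncture carrying the product of $e$ and $\bar e$. By (ii) and Lemma \ref{lem:lift} we may replace this input by the unit. By (iii) and (i) we may then remove the puncture and deform to $\mathbf 1_i$. This proves \eqref{eq:unit}.

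The two concatenations close up to the same two-parameter family of annulus data, the parameters being the lengths of the two necks. When both are long there are no pinned annuli, since a limit would contain a rigid pinned strip for $\sigma$. By \eqref{eq:N}, the terms $N$ in $\Theta(\bar\sigma\sigma)$ and $\Theta(\sigma\bar\sigma)$ agree. Using \eqref{eq:comp}, we get
\begin{align*}
\Theta(\bar\sigma\sigma)-\Theta(\sigma\bar\sigma)
&=\str(\Psi\Phi B_0-\Psi\Phi_-)-\str(\Phi\Psi B_1-\Phi_-\Psi-\Phi\,\nabla\Psi)\\
&=\str\big(\Phi\,(\nabla\Psi+B_0\Psi-\Psi B_1)\big).
\end{align*}
The operator $\nabla\Psi+B_0\Psi-\Psi B_1$ is the derivative of the matrix of $\Psi$ in the parallel bases. It is a chain map, since the differentials are constant in those bases. It induces zero on homology, where the matrix of $\Psi$ is the identity. By the Hopf trace formula the last supertrace vanishes.

Thus $\Theta(\mathbf 1_0)=\Theta(\mathbf 1_1)$. For $\mathbf 1_i$ we have $P=1$ and $P_-=0$, so by \eqref{eq:zeta} this says that
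\[
\nabla\log\zeta_\rho(L_0,J_0)+\str B_0\equiv\nabla\log\zeta_\rho(L_1,J_1)+\str B_1\pmod k .
\]
In view of \eqref{eq:B}, this is Proposition \ref{prop:trace}. The proofs of Theorems \ref{thm:A} and \ref{thm:B} are now complete. \qed

\begin{thebibliography}{FOOO}\itemsep -1pt
\bibitem[Ab1]{Ab1} M. Abouzaid, {\it Nearby Lagrangians with vanishing Maslov class are homotopy equivalent}, Invent. Math. 189 (2012), 251--313.
\bibitem[Ab2]{Ab2} M. Abouzaid, {\it A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010), 191--240.
\bibitem[AI]{AI} M. Abouzaid, Y. Imagi, {\it Nearby special Lagrangians}, arXiv:2112.10385.
\bibitem[AK]{AK} M. Abouzaid, T. Kragh, {\it Simple homotopy equivalence of nearby Lagrangians}, Acta Math. 220 (2018), 207--237.
\bibitem[BHS]{BHS} L. Buhovsky, V. Humili\`ere, S. Seyfaddini, {\it The action spectrum and $C^0$ symplectic topology}, Math. Ann. 380 (2021), 293--316.
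\bibitem[Ch]{Ch} T. A. Chapman, {\it Topological invariance of Whitehead torsion}, Amer. J. Math. 96 (1974), 488--497.
\bibitem[Fu1]{Fu1} K. Fukaya, {\it The symplectic s-cobordism conjecture: a summary}, in Geometry and physics (Aarhus, 1995), Dekker.
\bibitem[Fu2]{Fu2} K. Fukaya, {\it Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590.
\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, Lagrangian intersection Floer theory: anomaly and obstruction, AMS/IP, 2009.
\bibitem[Ful]{Ful} F. B. Fuller, {\it An index of fixed point type for periodic orbits}, Amer. J. Math. 89 (1967), 133--148.
\bibitem[GN]{GN} R. Geoghegan, A. Nicas, {\it Trace and torsion in the theory of flows}, Topology 33 (1994), 683--719.
\bibitem[Hu]{Hu} M. Hutchings, {\it Reidemeister torsion in generalized Morse theory}, Forum Math. 14 (2002), 209--244.
\bibitem[HL]{HL} M. Hutchings, Y.-J. Lee, {\it Circle-valued Morse theory and Reidemeister torsion}, Geom. Topol. 3 (1999), 369--396.
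\bibitem[J]{J} A. Jannaud, {\it Dehn--Seidel twist, $C^0$ symplectic topology and barcodes}, arXiv:2101.07878.
\bibitem[Ki]{Ki} Y. Kim, {\it Simple homotopy theory for Fukaya categories}, arXiv:2509.05856.
\bibitem[KM]{KM} F. Knudsen, D. Mumford, {\it The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.
\bibitem[Kr]{Kr} T. Kragh, {\it Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by M. Abouzaid, Geom. Topol. 17 (2013), 639--731.
\bibitem[La]{La} F. Latour, {\it Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES 80 (1994), 135--194.
\bibitem[L1]{L1} Y.-J. Lee, {\it Reidemeister torsion in Floer--Novikov theory and counting pseudo-holomorphic tori, I}, J. Symplectic Geom. 3 (2005); arXiv:math/0111313.
\bibitem[L2]{L2} Y.-J. Lee, {\it Reidemeister torsion in Floer--Novikov theory and counting pseudo-holomorphic tori, II}, J. Symplectic Geom. 3 (2005); arXiv:math/0505013.
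\bibitem[Mc]{Mc} D. McDuff, {\it A survey of the topological properties of symplectomorphism groups}, arXiv:math/0404340.
\bibitem[Mi]{Mi} J. Milnor, {\it Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.
\bibitem[Oh1]{Oh1} Y.-G. Oh, {\it Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993), 949--993; Addendum, 48 (1995), 1299--1302.
\bibitem[Oh2]{Oh2} Y.-G. Oh, {\it Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Internat. Math. Res. Notices (1996), 305--346.
\bibitem[OAI]{OAI} OpenAI, {\it A counterexample to the nearby Lagrangian conjecture}, preprint (2026), github.com/openai/math.
\bibitem[P]{P} S. P\"oder Balkest\aa hl, {\it Simple homotopy type of the Hamiltonian Floer complex}, arXiv:2110.10592.
\bibitem[Se]{Se} P. Seidel, Fukaya categories and Picard--Lefschetz theory, EMS, 2008.
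\bibitem[Si]{Si} J.-C. Sikorav, {\it Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Birkh\"auser, 1994.
\bibitem[Su]{Su} M. Sullivan, {\it $K$-theoretic invariants for Floer homology}, Geom. Funct. Anal. 12 (2002), 810--872.
\bibitem[WW]{WW} K. Wehrheim, C. Woodward, {\it Orientations for pseudoholomorphic quilts}, arXiv:1503.07803.
\end{thebibliography}
\end{document}
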